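\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title[Intersection Torsion]{Topological Invariance of the Intersection Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the intersection torsion of A. Dar is a homeomorphism invariant, and we extend it to compact topological pseudomanifolds which need not be triangulable, by applying the controlled $K$-theory of F. Quinn, A. Ranicki and M. Yamasaki to the Deligne sheaf. The result holds for Whitehead torsion and in every Goresky--MacPherson perversity. We also show, on spaces with two conical points, that the analytic torsion is not a homeomorphism invariant if the flat bundle is given only over the regular part.
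\end{abstract}

\maketitle

\section{Introduction}

The torsion of K. Reidemeister [Re] and W. Franz [Fr] and its refinement by J. H. C. Whitehead [Wh] are defined by means of a triangulation. Their invariance under subdivision is elementary. Invariance under homeomorphisms is not, since J. Milnor [Mi1] showed that two triangulations of one space may have no common subdivision. It was established for manifolds by R. Kirby and L. Siebenmann [KS] and for polyhedra by T. Chapman [Cha]. Later J. West [We] removed the need for a triangulation, by giving every compact absolute neighbourhood retract a simple homotopy type.

By the theorem of J. Cheeger [Ch1] and W. M\"uller [Mu], the analytic torsion of D. B. Ray and I. M. Singer [RS] equals the Reidemeister torsion on closed manifolds. Together these results say that the analytic torsion of an acyclic unitary flat bundle depends only on the underlying topological manifold.

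On singular spaces the role of homology is taken by the intersection homology of M. Goresky and R. MacPherson [GM1], which is a topological invariant by [GM2]. A. Dar [Dar] introduced the corresponding intersection torsion for triangulated pseudomanifolds and proposed it as the combinatorial counterpart of the analytic torsion. Comparison theorems for conical and wedge singularities have since been obtained by U. Ludwig [Lud], P. Albin, F. Rochon and D. Sher [ARS], L. Hartmann and M. Spreafico [HS], and L. Hartmann and B. Vertman [HV].

The intersection torsion is known to be invariant under subdivision. To our knowledge it has remained open whether it is a topological invariant. Chapman's theorem does not apply, since the intersection chain complex is not given as the cellular complex of a space. Moreover a homeomorphism need respect neither the piecewise linear structure nor the strata.

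We answer the question affirmatively in Theorem \ref{main} and Corollary \ref{norm}. In fact we obtain the analogues of both Chapman's and West's theorem. The intersection chains of the universal cover of any compact oriented topological pseudomanifold carry a canonical simple structure, and Dar's complex represents it for every triangulation. This is derived from a general statement on complexes of sheaves, Theorem \ref{general}.

Our argument follows the pattern of the algebraic proofs of the theorems of Chapman and West by A. Ranicki and M. Yamasaki [RY]. Its deep ingredient is the vanishing theorem of controlled $K$-theory, which goes back to E. Connell and J. Hollingsworth [CH] and F. Quinn [Q] and which we quote. Our task is to produce controlled complexes from a sheaf, and to recognize Dar's complex among them. For this we use complexes over a triangulation in the sense of A. Ranicki and M. Weiss [RW].

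Controlled methods were applied to self-dual sheaves by S. Cappell, J. Shaneson and S. Weinberger [CSW], in the context of characteristic classes. The recent sheaf-theoretic approach to simple homotopy theory of A. Bartels and T. Nikolaus, see O. Harr [Ha], is also closely related and may offer another route to Theorem \ref{general}. We do not use it.

It is essential that the flat bundle is defined on the whole space. In Section \ref{example} we compute the analytic torsion of a family of homeomorphic conical spaces, going back to J. Stallings [St], for a flat bundle over the regular part. It takes infinitely many values.

\section{Geometric Modules and Controlled Torsion}

Let $X$ be a compact connected Euclidean neighbourhood retract, with universal covering $\mathrm{pr}:\wt X\to X$ and deck group $\pi$. Choose a compact connected polyhedron $P\supset X$ with a retraction $q:P\to X$. Let $\wt P\supset\wt X$ be the pull-back of the covering under $q$, and $\wt q:\wt P\to\wt X$ the induced retraction.

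Lift a piecewise flat length metric from $P$ to $\wt P$ and restrict it to $\wt X$. Since $\pi$ acts cocompactly, $\wt q$ is uniformly continuous, and different choices give uniformly equivalent metrics on $\wt X$. Below, $Y$ stands for either $X$ or $P$. We write $U^r$ for the open $r$-neighbourhood of $U$ in $\wt Y$, and $B(x,r)=\{x\}^r$.

A \emph{geometric module} over $Y$ is a free abelian group $A$ with a basis that is permuted freely by $\pi$, together with an equivariant map $e\mapsto x_e\in\wt Y$ on the basis. It is \emph{finite} if the basis has finitely many orbits. In that case it is a free $\Z\pi$-module with a preferred basis, up to order and multiplication by elements of $\pi$. For $U\subset\wt Y$ let $A(U)$ be the span of all $e$ with $x_e\in U$.

Let $D$ be any $\Z\pi$-module with an increasing equivariant family of subgroups $D(U)$, for $U\subset\wt Y$ open. An equivariant map $\psi:A\to D$ has \emph{radius} $r$ if $\psi e\in D(B(x_e,r))$ for all basis elements $e$. Radii add under composition.

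A \emph{geometric complex} is a bounded chain complex of geometric modules. A chain map $f:C\to C'$ of geometric complexes is an \emph{$r$-equivalence} if there are a chain map $g:C'\to C$ and maps $k,k'$ with
\begin{equation}\label{equiv}
1-gf=\partial k+k\partial,\qquad 1-fg=\partial k'+k'\partial,
\end{equation}
such that $f,g,k,k'$ and both differentials have radius $r$. We need the following two results from controlled $K$-theory.

\begin{thm}\label{control}\textup{([Q]; [RY, Sections 3 and 8])}
\begin{enumerate}
\item[(i)] There is $\epsilon_0>0$ with the following property. If $\psi$ is an isomorphism of finite geometric modules over $P$, and $\psi$ and $\psi^{-1}$ have radius $\epsilon_0$, then the class of $\psi$ in $\Wh(\pi)$ is zero.
\item[(ii)] For all integers $a<b$ and every $\epsilon>0$ there is $\eta>0$ with the following property. Let $R$ and $A$ be geometric complexes over $P$ in degrees $[a,b]$, with $A$ finite. Let $u:R\to A$ and $v:A\to R$ be chain maps with $1-vu=\partial H+H\partial$, and assume that $u,v,H$ and the differentials have radius $\eta$. Then there is an $\epsilon$-equivalence $C\to R$, where $C$ is a finite geometric complex in degrees $[a,b+1]$.
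\end{enumerate}
\end{thm}

These statements express the vanishing of the controlled Whitehead group and the controlled reduced projective class group of the identity map of $P$. In [RY] morphisms are written as sums of short paths in $P$. Since $P$ is uniformly locally contractible, such sums correspond to equivariant maps of small radius, by lifting the paths to $\wt P$.

Our convention for the mapping cone of $f:C\to C'$ is
$$\Cone(f)_i=C'_i\oplus C_{i-1},\qquad \partial(y,x)=(\partial y+fx,-\partial x).$$

\begin{lemma}\label{contraction}
The cone of an $r$-equivalence $f$ has a chain contraction of radius $3r$. If both complexes are finite and $7r\le\epsilon_0$, then $f$ is simple, that is, its Whitehead torsion vanishes.
\end{lemma}
\begin{proof}
In the notation of \eqref{equiv} put $\Gamma_0(y,x)=(k'y,gy-kx)$. Then
$$\partial\Gamma_0+\Gamma_0\partial=1+N,\qquad N(y,x)=((k'f-fk)x,0).$$
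The map $N$ commutes with $\partial$, and $N^2=0$. Hence $\Gamma=\Gamma_0(1-N)$ is a contraction of radius $3r$.

The contraction $\Gamma'=\Gamma\partial\Gamma$ has radius $7r$ and square zero. Thus $(\partial+\Gamma')^2=1$. The torsion of $f$ is represented by $\partial+\Gamma'$ as a map from the odd to the even part of the cone, so Theorem \ref{control} (i) applies.
\end{proof}

\section{Models of a Complex of Sheaves}

Let $F$ be a bounded complex of sheaves of abelian groups on $X$. Fix a quasi-isomorphism $F\to I$ to a bounded below complex of injective sheaves. For open $U\subset\wt Y$ put
$$S_i(U):=\Gamma_c(U\cap\wt X;\mathrm{pr}^*I^{-i}),\qquad S:=S(\wt Y).$$
Extension by zero makes $S(U)$ a subcomplex of the $\Z\pi$-complex $S$. The sheaves $\mathrm{pr}^*I^j$ are c-soft. Therefore
$$H_i(S(U))=\HH_c^{-i}(U\cap\wt X;\mathrm{pr}^*F),$$
and for open sets $U,V$ the following sequence is exact:
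\begin{equation}\label{MV}
0\to S(U\cap V)\to S(U)\oplus S(V)\to S(U\cup V)\to0.
\end{equation}
For a geometric complex $C$ and an equivariant chain map $\iota:C\to S$ we write $K=\Cone(\iota)$ and $K_i(U)=S_i(U)\oplus C_{i-1}(U)$.

\begin{defn}
The pair $(C,\iota)$ is a $\delta$-model of $F$ over $Y$ if $\iota$ and the differential of $C$ have radius $\delta$, and if for each open $U\subset\wt Y$ every cycle in $K(U)$ is the boundary of an element of $K(U^\delta)$.
\end{defn}

Taking $U=\wt Y$ shows that $\iota$ is a quasi-isomorphism. If $(C,\iota)$ and $(C',\iota')$ are bounded free complexes with quasi-isomorphisms to $S$, there is a chain equivalence $f:C\to C'$ with $\iota'f\simeq\iota$, and it is unique up to homotopy. We call it the \emph{comparison map}. For finite complexes, having a simple comparison map is an equivalence relation. We call an equivalence class a \emph{simple structure} on $S$.

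\begin{lemma}\label{lifting}
Let $C$ be a geometric complex in degrees $[a,b]$ whose differential has radius $\delta$, and let $K'$ be the cone of a $\delta$-model. Let $\phi:C\to K'$ have degree $m$ and radius $r$, with $\partial\phi=(-1)^m\phi\partial$. Then
$$\phi=\partial h+(-1)^mh\partial$$
for a map $h$ of radius $r+2(b-a+1)\delta$.
\end{lemma}
\begin{proof}
Assume that $h$ is defined in degrees below $i$, with radius $r'\geq r$. For a basis element $e\in C_i$, the element $\phi e-(-1)^mh\partial e$ is a cycle in $K'(B(x_e,r'+\delta))$. It is the boundary of some $he\in K'(B(x_e,r'+2\delta))$. Choose $he$ for one element of each orbit and extend equivariantly. The claim follows by induction on $i$.
\end{proof}

\begin{prop}\label{unique}
There is a constant $c$, depending only on $b-a$, such that the comparison map of two $\delta$-models in degrees $[a,b]$ can be chosen to be a $c\delta$-equivalence.
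\end{prop}
\begin{proof}
Apply Lemma \ref{lifting} to $\phi=(\iota,0):C\to K'$ and write $h=(H,f)$. The two components of $\phi=\partial h+h\partial$ read
$$\iota-\iota'f=\partial H+H\partial,\qquad \partial f=f\partial.$$
In the same way we find a chain map $g:C'\to C$ with $\iota'-\iota g=\partial H'+H'\partial$. For $G=H+H'f$ we obtain $\iota(1-gf)=\partial G+G\partial$.

Hence $\phi_1=(-G,1-gf):C\to K$ has degree one and satisfies $\partial\phi_1=-\phi_1\partial$. By Lemma \ref{lifting} we have $\phi_1=\partial h_1-h_1\partial$. Write $h_1=(M,-k)$. The second component of this identity is $1-gf=\partial k+k\partial$.

The homotopy $k'$ is found symmetrically. All radii are bounded by a multiple of $\delta$ that depends only on $b-a$.
\end{proof}

We record three ways of modifying a model.

\begin{lemma}\label{modify}
Let $(R,\iota)$ be a $\delta$-model over $Y$.
\begin{enumerate}
\item[(i)] If $f:C\to R$ is a $\delta$-equivalence, then $(C,\iota f)$ is a $6\delta$-model.
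\item[(ii)] Let $Y=P$, and assume that $\wt q$ maps points at distance less than $\delta$ to points at distance less than $\omega$. Replacing each $x_e$ by $\wt q(x_e)$ gives an $\omega$-model over $X$.
\item[(iii)] Let $I\to I'$ be a quasi-isomorphism of bounded below injective complexes, and $\alpha:S\to S'$ the induced map. Then $(R,\alpha\iota)$ is a $2\delta$-model.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case the bounds on the radii are immediate, and we check the condition on cycles.

(i) Let $(s,z)$ be a cycle of $\Cone(\iota f)$ over $U$. Then $(s,fz)$ is a cycle of $\Cone(\iota)$ over $U^\delta$. So $s=\partial s'+\iota y$ and $fz=-\partial y$, with $(s',y)$ over $U^{2\delta}$. Now $(y,z)$ is a cycle of $\Cone(f)$. By Lemma \ref{contraction} it equals $\partial(y',z')$, with $(y',z')$ over $U^{5\delta}$. Consequently $(s,z)=\partial(s'+\iota y',z')$.

(ii) The new group $K(U)$ is the old group $K(\wt q^{-1}U)$, and $(\wt q^{-1}U)^\delta\subset\wt q^{-1}(U^\omega)$.

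(iii) Let $(s',z)$ be a cycle of $\Cone(\alpha\iota)$ over $U$. The map $\alpha$ is a quasi-isomorphism over $U^\delta$. Hence there are $s$ and $t$ over $U^\delta$ with $\partial s=-\iota z$ and $s'=\alpha s+\partial t$. Write $(s,z)=\partial(s_1,z_1)$ over $U^{2\delta}$. Then $(s',z)=\partial(\alpha s_1+t,z_1)$.
\end{proof}

\section{Models Subordinate to a Triangulation}

Let $T$ be a triangulation of $Y$, with lift $\wt T$. No compatibility of a triangulation of $X$ with the polyhedron $P$ is assumed. For a simplex $\sigma$ we denote by $\mathring\sigma$ its interior, by $\hat\sigma$ its barycentre and by $\st\,\sigma=\bigcup_{\tau\geq\sigma}\mathring\tau$ its open star. A union of open stars of $\wt T$ is called \emph{$T$-open}.

Consider geometric complexes $C$ whose basis elements are all placed at barycentres. Write $C=\bigoplus_\sigma C^\sigma$ accordingly. We require that
\begin{equation}\label{triangular}
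\partial C^\sigma\subset C(\st\,\sigma),\qquad\iota C^\sigma\subset S(\st\,\sigma).
\end{equation}
Then $K(U)$ is a subcomplex for every $T$-open $U$.

\begin{defn}
A pair $(C,\iota)$ satisfying \eqref{triangular} is a $T$-model of $F$ if $K(U)$ is acyclic for every $T$-open $U$.
\end{defn}

\begin{lemma}\label{stars}
Assume that $K(\st\,\sigma)$ is acyclic for all $\sigma$ of dimension greater than $j$. Then $K(U)$ is acyclic for every union $U$ of such stars.
\end{lemma}
\begin{proof}
The intersection of two such stars is empty or again such a star. The sequence \eqref{MV} is exact for $C$ as well, hence for $K$. For finite unions the claim follows by induction on the number of stars. For arbitrary unions it follows by a direct limit, since supports are compact.
\end{proof}

We call $F$ \emph{$T$-constructible}, for a triangulation $T$ of $X$, if its cohomology sheaves are constant with finitely generated stalks on each open simplex. Assume that the cohomology sheaves of $F$ lie in degrees $[m_0,m_1]$, and put
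$$a=-m_1-\dim P,\qquad b=1-m_0.$$

\begin{prop}\label{exist}
For every triangulation $T$ of $Y$ there is a $T$-model in degrees $[a,b]$. If $Y=X$ and $F$ is $T$-constructible, it can be chosen finite.
\end{prop}
\begin{proof}
We construct $C^\sigma$ by descending induction on $\dim\sigma$, for one simplex in each orbit. Put $U=\st\,\sigma$ and $U^\circ=U\setminus\mathring\sigma$. By induction and Lemma \ref{stars}, the map $C(U^\circ)\to S(U^\circ)$ is defined and is a quasi-isomorphism. Hence $L=\Cone(C(U^\circ)\to S(U))$ has homology
$$H_i(L)=H_i\big(S(U)/S(U^\circ)\big)=\HH_c^{-i}(\mathring\sigma\cap\wt X;\mathrm{pr}^*F).$$
These groups vanish outside $[a,b-1]$. They are finitely generated in the constructible case.

Since subgroups of free abelian groups are free, there is a free complex $(C^\sigma,\partial^\sigma)$ in degrees $[a,b]$ with a quasi-isomorphism $\phi=(\phi_1,\phi_2):C^\sigma\to L$. In the constructible case we take it finitely generated. For $e\in C^\sigma$ put
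$$\iota e=\phi_1e,\qquad\partial e=\partial^\sigma e-\phi_2e.$$
As $\phi$ is a chain map, $\partial^2e=0$ and $\partial\iota e=\iota\partial e$. With these definitions $K(U)=\Cone(\phi)$, which is acyclic. Lemma \ref{stars} completes the proof.
\end{proof}

\begin{lemma}\label{mesh}
If all simplices of $\wt T$ have diameter less than $\delta$, then every $T$-model is a $\delta$-model.
\end{lemma}
\begin{proof}
The radii are bounded by \eqref{triangular}. The smallest $T$-open set $W$ containing a given open set $U$ lies in $U^\delta$. Thus $K(U)\subset K(W)\subset K(U^\delta)$, and $K(W)$ is acyclic.
\end{proof}

\begin{prop}\label{subdivision}
Let $T_1$ be a subdivision of $T$, possibly equal to $T$. The comparison map from a finite $T$-model $C$ to a finite $T_1$-model $C'$ is simple.
\end{prop}
\begin{proof}
Every $T$-open set is $T_1$-open. So if we move each basis element of $C'$ to the barycentre of the open simplex of $\wt T$ that contains it, we obtain a $T$-model. We may therefore assume $T_1=T$.

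Run the induction of Lemma \ref{lifting} for $\phi=(\iota,0)$. For $e\in C^\sigma$ the relevant cycle lies in the acyclic complex $K'(\st\,\sigma)$, and we choose $he$ there. This gives a comparison map $f$ and a homotopy $\iota\simeq\iota'f$ that both respect all $T$-open sets. Hence $f:C(U)\to C'(U)$ is a quasi-isomorphism for all such $U$. By the five lemma so is the induced map $f^\sigma$ on the quotient complexes
$$C^\sigma=C(\st\,\sigma)/C(\st\,\sigma\setminus\mathring\sigma).$$

Filter $C$ and $C'$ by the based subcomplexes $\bigoplus_{\dim\sigma\geq j}$. On the successive quotients, $f$ is a direct sum of maps $\Z\pi\otimes f^\sigma$. Their torsions lie in the image of $K_1(\Z)=\{\pm1\}$, so they vanish in $\Wh(\pi)$. The claim follows from the additivity of torsion [Mi2].
\end{proof}

\section{Existence of Finite Models}

Without a triangulation adapted to $F$, the groups $C^\sigma$ above have infinite rank in general. We use the following finiteness condition of R. Wilder, cf. [Bo, V.3].

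\begin{defn}
A bounded complex $F$ is tame if, for all open $U,V\subset X$ with $\overline U\subset V$, the image of $\HH_c^*(U;F)\to\HH_c^*(V;F)$ is finitely generated.
\end{defn}

\begin{prop}\label{finite}
A tame complex $F$ has finite $\delta$-models over $X$ in degrees $[a,b+1]$, for every $\delta>0$.
\end{prop}
\begin{proof}
Let $T$ be a triangulation of $P$ whose lifted simplices have diameter less than $\theta$, where $\theta$ is small. Let $(R,\iota)$ be a $T$-model in degrees $[a,b]$. We construct a finite subcomplex $A\subset R$, spanned by orbits of basis elements, and a map $H$ of radius $4(b-a+1)\theta$, such that
\begin{equation}\label{dominate}
(1-\partial H-H\partial)R\subset A.
\end{equation}
Note that any finite subset of $R$ lies in a finite subcomplex of this kind.

Assume that $H$ is defined in degrees below $i$, with radius $r=4(i-a)\theta$, and that \eqref{dominate} holds in these degrees. Fix a simplex $\sigma$. As in Lemma \ref{mesh} we find $T$-open sets $W_0,W_1$ with
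$$B(\hat\sigma,r+\theta)\subset W_0,\qquad\overline{W_0}\subset W_1\subset B(\hat\sigma,r+4\theta).$$
For small $\theta$ the set $W_1$ projects injectively to $P$. Since $R$ is a $T$-model and $F$ is tame, the image of $H_i(R(W_0))\to H_i(R(W_1))$ is finitely generated.

Let $Z$ be the group of all $z\in R_i(W_0)$ with $\partial z\in A$. The group $\partial Z\subset A(W_0)$ is finitely generated. Hence $Z$ is generated by finitely many elements together with the cycles of $R_i(W_0)$. By the preceding paragraph there is a finitely generated subgroup $Z_\sigma\subset Z$ with
$$Z\subset Z_\sigma+\partial R_{i+1}(W_1).$$

For a basis element $e\in R_i^\sigma$ the chain $e-H\partial e$ lies in $R_i(W_0)$. Its boundary is $(1-\partial H-H\partial)\partial e\in A$, so it lies in $Z$. Therefore we can choose $He\in R_{i+1}(W_1)$ with
$$e-H\partial e-\partial He\in Z_\sigma.$$
Do this for one simplex in each of the finitely many orbits, and enlarge $A$ so that it contains the groups $Z_\sigma$. This completes the induction.

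Now apply Theorem \ref{control} (ii) to $u=1-\partial H-H\partial$ and the inclusion $v:A\to R$. For any $\epsilon>0$ and sufficiently small $\theta\le\epsilon$, we obtain an $\epsilon$-equivalence $C\to R$ with $C$ finite. By Lemma \ref{mesh} and Lemma \ref{modify} (i), $C$ is a finite $6\epsilon$-model over $P$. By Lemma \ref{modify} (ii) it gives a finite $\delta$-model over $X$, once $\epsilon$ is small enough.
\end{proof}

\section{Decomposition of the Intersection Chain Complex}

Let $X$ be a compact connected oriented PL pseudomanifold of dimension $n$, with a PL stratification $X\supset X_{n-2}\supset\dots\supset X_0$. Let $\bar p$ be a perversity in the sense of [GM1], that is,
$$\bar p(2)=0,\qquad\bar p(k)\le\bar p(k+1)\le\bar p(k)+1.$$
A PL chain $\xi$ of degree $i$ in $\wt X$ is \emph{allowable} if
$$\dim(|\xi|\cap\wt X_{n-k})\le i-k+\bar p(k)\qquad\text{for all }k\geq2,$$
where $\dim\emptyset=-\infty$. It is an \emph{intersection chain} if $\xi$ and $\partial\xi$ are allowable. We write $IC(U)$ for the complex of compact integral intersection chains in an open set $U$.

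Let $T$ be a PL triangulation in which all $X_j$ are subcomplexes. Dar's complex $C(X,T)$ consists of those intersection chains in $\wt X$ that are simplicial for the barycentric subdivision of $\wt T$. The simplices of this subdivision are the flags $\hat\sigma_0\cdots\hat\sigma_i$ with $\sigma_0<\dots<\sigma_i$. Let $C^\sigma\subset C(X,T)$ consist of the chains all of whose simplices have first vertex $\hat\sigma$.

\begin{lemma}\label{split}
We have $C(X,T)=\bigoplus_\sigma C^\sigma$ and $\partial C^\sigma\subset\bigoplus_{\tau\geq\sigma}C^\tau$. Each $C^\sigma$ is a finitely generated free abelian group of chains supported in $\st\,\sigma$.
\end{lemma}
\begin{proof}
A flag meets $\wt X_{n-k}$ in the face spanned by an initial segment of its vertices. If we omit the first vertex, this intersection becomes empty or loses one dimension. So the face of an allowable flag opposite to its first vertex is allowable.

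Let $\xi$ be a chain of allowable flags, and write $\xi=\sum\xi^\sigma$ according to the first vertex. By what we have just seen, all non-allowable simplices of $\partial\xi^\sigma$ have first vertex $\hat\sigma$. They cannot cancel between different $\sigma$. Thus $\xi$ is an intersection chain if and only if every $\xi^\sigma$ is one. The other assertions are clear.
\end{proof}

The simplices do not single out a basis of the intersection chain complex, as is pointed out in [HS]. Lemma \ref{split} specifies one up to simple equivalence. Choose a $\Z$-basis of $C^\sigma_i$ for one $\sigma$ in each orbit, and place it and its translates at the barycentres. The supports of these chains are cones, so this is a basis by lifts of chains with contractible support, as in [Dar]. Different choices change the $\Z\pi$-basis by integer matrices and elements of $\pi$, which are trivial in $\Wh(\pi)$. We always understand Dar's complex with this basis.

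The next statement is a local form of the well-known comparison between simplicial and PL intersection homology.

\begin{prop}\label{local}
With $C=C(X,T)$, the inclusion $C(U)\subset IC(U)$ is a quasi-isomorphism for every $T$-open $U$.
\end{prop}
\begin{proof}
The groups $IC(U)$ are the compactly supported sections of a complex of soft sheaves [Bo, II.5], so they satisfy \eqref{MV}. As in Lemma \ref{stars}, it suffices to treat $U=\st\,\sigma$. By descending induction on $\dim\sigma$ we may assume the claim for $U^\circ=U\setminus\mathring\sigma$.

Let $D$ denote either $C$ or $IC$, and let $v=\hat\sigma$. Coning linearly to $v$ is defined on PL chains in $U$. It preserves the simplicial chains on flags with $\sigma_0\geq\sigma$.

If $\sigma$ does not lie in $\wt X_{n-2}$, all chains in $U$ are allowable. Then $D(U)$ has the homology of a point in both cases.

Otherwise let $k$ be maximal with $\sigma\subset\wt X_{n-k}$, and put $\ell=k-\bar p(k)\geq2$. The star $U$ does not meet $\wt X_{n-j}$ for $j>k$. Allowable chains of degree less than $\ell$ avoid $\mathring\sigma$. Hence
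$$H_i(D(U))=H_i(D(U^\circ))\qquad\text{for }i\le\ell-2,$$
and in these degrees the claim follows from the induction hypothesis.

Let $\xi\in D_i(U)$ be a cycle with $i\geq\ell-1$. The segment from a point of $U$ to $v$ stays in one open simplex of $\wt T$ until it reaches $v$. For $2\le j\le k$ this gives
$$\dim(|v*\xi|\cap\wt X_{n-j})\le\max\{0,\,i+1-j+\bar p(j)\}=i+1-j+\bar p(j),$$
because $j-\bar p(j)\le\ell\le i+1$. So $v*\xi$ is an intersection chain with boundary $\xi$. Thus $H_i(D(U))=0$ for $i\geq\ell-1$ in both cases.
\end{proof}

\section{The Invariance Theorems}

We can now put the preceding sections together.

\begin{thm}\label{general}
Let $X$ be a compact connected Euclidean neighbourhood retract and $F$ a tame complex of sheaves of abelian groups on $X$. Then the $\Z\pi$-complex $R\Gamma_c(\wt X;\mathrm{pr}^*F)$ carries a canonical simple structure with the following properties.
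\begin{enumerate}
\item[(i)] It is preserved by homeomorphisms and by isomorphisms in the derived category of sheaves.
\item[(ii)] If $F$ is $T$-constructible for a triangulation $T$ of $X$, then every finite $T$-model represents it.
\end{enumerate}
\end{thm}
\begin{proof}
Fix an interval $J\supset[a,b+1]$. By Proposition \ref{finite} there are finite $\delta$-models over $X$ in degrees $J$ for all $\delta>0$. By Proposition \ref{unique} and Lemma \ref{contraction}, any two of them have a simple comparison map as soon as $7c\delta\le\epsilon_0$. We define the canonical structure to be their common class.

A $\delta$-model is a $\delta'$-model for all $\delta'\geq\delta$. So the class does not change if $J$ is enlarged. It does not depend on $P$ or on the metric either, since a $\delta$-model for one metric on $\wt X$ is a $\delta'$-model for any uniformly equivalent metric, with $\delta'\to0$ as $\delta\to0$.

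An isomorphism in the derived category is represented by a quasi-isomorphism of injective resolutions. By Lemma \ref{modify} (iii) it preserves the class. The definition thus involves only the topological space $X$ and the object $F$, which proves (i).

For (ii), let $T_1$ be an iterated barycentric subdivision of $T$. The diameters of its lifted simplices can be made arbitrarily small. The complex $F$ is $T_1$-constructible, so it has a finite $T_1$-model in degrees $[a,b]$ by Proposition \ref{exist}. This model represents the canonical structure by Lemma \ref{mesh}. By Proposition \ref{subdivision} so does every finite $T$-model.
\end{proof}

Now let $X$ be a compact connected oriented topological pseudomanifold of dimension $n$, in the sense of [GM2]. It is metrizable, finite-dimensional and locally contractible, hence a Euclidean neighbourhood retract. Let $\mathbf P_{\bar p}$ be the Deligne sheaf with integer coefficients, equal to $\Z[n]$ on the regular part. We use three of its standard properties.
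\begin{enumerate}
\item[(D1)] It is bounded and cohomologically constructible, and in particular tame [Bo, V.3].
\item[(D2)] Up to canonical isomorphism in the derived category it does not depend on the stratification. A homeomorphism $h:X\to X'$ therefore induces an isomorphism $h^*\mathbf P_{\bar p}(X')\cong\mathbf P_{\bar p}(X)$; see [GM2, Section 4] and [Bo, V.4].
\item[(D3)] If $X$ is a PL pseudomanifold, $\mathbf P_{\bar p}$ is isomorphic to the complex of soft sheaves of PL intersection chains. It is $T$-constructible for every triangulation $T$ compatible with the stratification; see [GM2, Sections 2 and 3] and [Bo, II].
\end{enumerate}

\begin{thm}\label{main}
Let $X$ be a compact connected oriented topological pseudomanifold and $\bar p$ a perversity.
\begin{enumerate}
\item[(i)] The intersection complex $R\Gamma_c(\wt X;\mathrm{pr}^*\mathbf P_{\bar p})$ is quasi-isomorphic to a finite free $\Z\pi$-complex. It has a canonical simple structure, which is invariant under all homeomorphisms.
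\item[(ii)] If $X$ is a PL pseudomanifold, then Dar's complex $C(X,T)$ represents this structure, for every PL stratification and every compatible PL triangulation $T$.
\end{enumerate}
In particular, for any homeomorphism $h:X\to X'$ of such PL pseudomanifolds, the induced chain equivalence $C(X,T)\to C(X',T')$ has zero Whitehead torsion.
\end{thm}
\begin{proof}
Part (i) follows from Theorem \ref{general} (i), together with (D1) and (D2).

For (ii), use (D3) to map the complex of sheaves of PL intersection chains to an injective resolution $I$ of $\mathbf P_{\bar p}$. Both complexes are c-soft, so $IC(U)\to S(U)$ is a quasi-isomorphism for all open $U$. By Lemma \ref{split} and Proposition \ref{local}, $C(X,T)$ is then a finite $T$-model. Now apply Theorem \ref{general} (ii).
\end{proof}

Let $\rho$ be a representation of $\pi$ on a finite-dimensional real or complex vector space $V$, with $|\det\rho|=1$. Fix a volume element on $V$. If $C$ represents the canonical structure, its preferred basis defines a norm on the determinant line of
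$$I^{\bar p}H_*(X;\rho):=H_*(V\otimes_{\Z\pi}C).$$
In the PL case this is the intersection torsion norm. If the homology vanishes it is a positive number, the intersection torsion.

\begin{cor}\label{norm}
The intersection torsion norm is defined for all compact connected oriented topological pseudomanifolds, and every homeomorphism induces an isometry. In particular Dar's intersection torsion is a topological invariant.
\end{cor}
\begin{proof}
A chain equivalence changes the norm by the image of its Whitehead torsion under the homomorphism $\Wh(\pi)\to\R_{>0}$, $[A]\mapsto|\det\rho(A)|$. By Theorem \ref{main} this factor is one.
\end{proof}

\section{Analytic Torsion for Flat Bundles over the Regular Part}\label{example}

Consider a compact space $X$ with isolated conical singularities, where the metric is $dx^2+x^2g^N$. Its analytic torsion is defined as soon as a unitary flat bundle $E$ is given over the regular part:
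$$\log T(X,E)=\frac12\,\frac{d}{ds}\Big|_{s=0}\sum_j(-1)^j\,j\,\zeta(s,\triangle_j),$$
see [Ch2], [Dar]. If $E$ has no cohomology on the links, the ideal boundary condition for the de Rham complex is unique. We show that the invariance statement does not extend to this setting.

\begin{thm}
There are seven-dimensional spaces $X_k$, $k\in\Z$, each with two conical points, and unitary flat line bundles $E_k$ over their regular parts, with the following properties.
\begin{enumerate}
\item[(i)] Each $X_k$ is homeomorphic to $X_0$, by a map that restricts to a diffeomorphism of the regular parts and identifies $E_k$ with $E_0$.
\item[(ii)] Near the conical points all pairs $(X_k,E_k)$ are isometric, and their $L^2$-cohomology vanishes.
\item[(iii)] With a sign that does not depend on $k$,
$$\log T(X_k,E_k)=\log T(X_0,E_0)\pm4k\log\frac{1+\sqrt5}{2}.$$
\end{enumerate}
\end{thm}
\begin{proof}
Let $N=L(5,1)\times S^3$, with fundamental group $G=\Z/5$ generated by $t$. Let $E$ be the flat line bundle with holonomy $\kappa(t)=e^{2\pi i/5}$. Then $H^*(N;E)=0$. The element $u=t+t^{-1}-1$ is a unit of $\Z G$ with inverse $t^2+t^{-2}-1$. It is fixed by the involution $t\mapsto t^{-1}$, and
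$$|\kappa(u)|=\Big(\frac{1+\sqrt5}2\Big)^{-2}.$$

Since $\dim N=6$, there is a smooth $h$-cobordism $(V_k;N,N_k')$ with torsion $k[u]$, see [Mi2, Section 11]. Let $W_k$ be its double along $N'_k$. This is an $h$-cobordism from $N$ to $N$. By the duality theorem [Mi2, Section 10] and the sum formula,
$$\tau(W_k,N)=k[u]+(-1)^6k[\bar u]=2k[u].$$
The bundle $E$ extends over $W_k$. By the symmetry of the double, the extension restricts to $E$ on both ends.

Let $Z$ be a fixed cone over $N$, with a metric that is conical near the tip and a product near the boundary. Put
$$X_k=Z\cup_NW_k\cup_NZ,$$
where the metric on $W_k$ is the same product near its boundary. Let $E_k$ be the resulting flat bundle over the regular part.

By Stallings' theorem [St], $W_k$ with one boundary component removed is diffeomorphic to $N\times[0,1)$, by the identity on the other component. Hence the regular part of $X_k$ is diffeomorphic to $N\times\R$, compatibly with $E$. Passing to the end compactifications proves (i).

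All cohomology groups of $W_k$ with coefficients in $E$ vanish. The absolute $L^2$-cohomology of $Z$ equals $H^j(N;E)$ or zero in each degree $j$, so it vanishes as well. The exact sequences give the same for the relative cohomology of $Z$ and for $X_k$. This proves (ii).

We now use the gluing formula of M. Lesch [Le]. It applies to conical spaces cut along a closed hypersurface with a product collar. Its two correction terms are the torsion of the long exact cohomology sequence and a multiple of the Euler characteristic of the hypersurface. Both vanish here, and the formula reads
$$\log T(X_k,E_k)=2\log T^{\mathrm{rel}}(Z,E)+\log T^{\mathrm{abs}}(W_k,E).$$
The first summand does not depend on $k$.

The metric on $W_k$ is a product near the boundary, $\chi(\partial W_k)=0$, and $E$ is acyclic. By the theorem of W. L\"uck [L\"u], $T^{\mathrm{abs}}(W_k,E)$ is then the modulus of the Reidemeister torsion of $W_k$. By the multiplicativity of torsion for the pair $(W_k,N)$, this is the torsion of $N$ times $|\kappa(u)|^{\pm2k}$, where the sign is fixed by the conventions. Part (iii) follows.
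\end{proof}

There is no conflict with Corollary \ref{norm}. The spaces $X_k$ are simply connected, and the bundles $E_k$ do not extend over the conical points.

\section{References}

[ARS] P. Albin, F. Rochon, D. Sher \emph{``A Cheeger--M\"uller theorem for manifolds with wedge singularities''}, Anal. PDE 15 (2022)

[Bo] A. Borel et al. \emph{``Intersection cohomology''}, Progress in Math. 50, Birkh\"auser (1984)

[CH] E. Connell, J. Hollingsworth \emph{``Geometric groups and Whitehead torsion''}, Trans. Amer. Math. Soc. 140, 161--181 (1969)

[Cha] T. Chapman \emph{``Topological invariance of Whitehead torsion''}, Amer. J. Math. 96, 488--497 (1974)

[Ch1] J. Cheeger \emph{``Analytic torsion and the heat equation''}, Ann. of Math. 109, 259--322 (1979)

[Ch2] J. Cheeger \emph{``Spectral geometry of singular Riemannian spaces''}, J. Diff. Geom. 18, 575--657 (1983)

[CSW] S. Cappell, J. Shaneson, S. Weinberger \emph{``Classes topologiques caract\'eristiques pour les actions de groupes sur les espaces singuliers''}, C. R. Acad. Sci. Paris 313, 293--295 (1991)

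[Dar] A. Dar \emph{``Intersection R-torsion and analytic torsion for pseudomanifolds''}, Math. Z. 194, 193--216 (1987)

[Fr] W. Franz \emph{``\"Uber die Torsion einer \"Uberdeckung''}, J. reine angew. Math. 173, 245--254 (1935)

[GM1] M. Goresky, R. MacPherson \emph{``Intersection homology theory''}, Topology 19, 135--162 (1980)

[GM2] M. Goresky, R. MacPherson \emph{``Intersection homology II''}, Invent. Math. 72, 77--129 (1983)

[Ha] O. Harr \emph{``Whitehead torsion and the kernel of assembly''}, preprint, arXiv:2604.19208 (2026)

[HS] L. Hartmann, M. Spreafico \emph{``Intersection torsion and analytic torsion of spaces with conical singularities''}, arXiv:2001.07801 (2020)

[HV] L. Hartmann, B. Vertman \emph{``Cheeger--M\"uller theorem for a wedge singularity along an embedded submanifold''}, arXiv:2304.09650 (2023)

[KS] R. Kirby, L. Siebenmann \emph{``On the triangulation of manifolds and the Hauptvermutung''}, Bull. Amer. Math. Soc. 75, 742--749 (1969)

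[Le] M. Lesch \emph{``A gluing formula for the analytic torsion on singular spaces''}, Anal. PDE 6, 221--256 (2013)

[L\"u] W. L\"uck \emph{``Analytic and topological torsion for manifolds with boundary and symmetry''}, J. Diff. Geom. 37, 263--322 (1993)

[Lud] U. Ludwig \emph{``An extension of a theorem by Cheeger and M\"uller to spaces with isolated conical singularities''}, Duke Math. J. 169 (2020)

[Mi1] J. Milnor \emph{``Two complexes which are homeomorphic but combinatorially distinct''}, Ann. of Math. 74, 575--590 (1961)

[Mi2] J. Milnor \emph{``Whitehead torsion''}, Bull. Amer. Math. Soc. 72, 358--426 (1966)

[Mu] W. M\"uller \emph{``Analytic torsion and R-torsion of Riemannian manifolds''}, Adv. Math. 28, 233--305 (1978)

[Q] F. Quinn \emph{``Ends of maps, I''}, Ann. of Math. 110, 275--331 (1979)

[Re] K. Reidemeister \emph{``Homotopieringe und Linsenr\"aume''}, Abh. Math. Sem. Hamburg 11, 102--109 (1935)

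[RS] D. B. Ray, I. M. Singer \emph{``R-torsion and the Laplacian on Riemannian manifolds''}, Adv. Math. 7, 145--210 (1971)

[RW] A. Ranicki, M. Weiss \emph{``Chain complexes and assembly''}, Math. Z. 204, 157--185 (1990)

[RY] A. Ranicki, M. Yamasaki \emph{``Controlled K-theory''}, Topology Appl. 61, 1--59 (1995)

[St] J. Stallings \emph{``On infinite processes leading to differentiability in the complement of a point''}, in: Differential and Combinatorial Topology, Princeton Univ. Press, 245--254 (1965)

[We] J. West \emph{``Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk''}, Ann. of Math. 106, 1--18 (1977)

[Wh] J. H. C. Whitehead \emph{``Simple homotopy types''}, Amer. J. Math. 72, 1--57 (1950)

\end{document}
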